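\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Qa}{\overline{\mathbb{Q}}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Hh}{\mathbb{H}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\DD}{\mathbb{D}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\Yb}{\overline{Y}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\title{Linear relations among CM points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pila and Tsimerman showed that finitely many special graphs account for all linear relations among $n$ images of special points under a correspondence from a modular or Shimura curve to an elliptic curve. We give a short proof, by reducing to one equation $g_1(z_1)+\dots+g_d(z_d)=0$ on a product of curves and differentiating it. The proof quotes no theorem of Ax-Schanuel, Ax-Lindemann or Andr\'e-Oort type, and needs neither optimal subvarieties nor a specialization theorem.
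\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a modular or Shimura curve $Y$, a complex elliptic curve $E$, and an irreducible closed curve $V\subset Y\times E$ dominating both factors. We are interested in the linear relations over $\End(E)$ among points $x_1,\dots,x_n$, where $(s_i,x_i)\in V$ and each $s_i$ is special. Pila and Tsimerman \cite{PT} organize these relations as follows. Write $\pi_{Y^n},\pi_{E^n}$ for the two projections from $V^n$.

\begin{definition*}
(i) Let $S\subset Y^n$ be a special subvariety and $B\subset E^n$ a torsion coset. An irreducible component $W$ of $V^n\cap(S\times B)$ with $\pi_{Y^n}(W)=S$ is called a \emph{special graph}.

(ii) Let $B(W)$ be the smallest torsion coset containing $\pi_{E^n}(W)$. The special graph $W$ is \emph{exemplary} if no special graph strictly containing $W$ projects into $B(W)$.
\end{definition*}

Our purpose is to give a simpler proof of their main theorem.

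\begin{thm}[{\cite[Theorem 1.1]{PT}}]\label{main}
For every $n\ge1$, the set of exemplary special graphs in $V^n$ is finite.
\end{thm}

Earlier results on torsion and independence of Heegner points are due to Nekov\'a\v r-Schappacher \cite{NS}, Rosen-Silverman \cite{RS}, Buium-Poonen \cite{BP} and K\"uhne \cite{Ku}. Fu-Zhao \cite{FZ} extend Theorem \ref{main}, by the method of \cite{PT}, to general Shimura varieties and commutative groups. The theorem is also a case of the Zilber-Pink conjecture for mixed Shimura varieties, the subject of the recent preprint \cite{OAI}, which we have not examined and do not use. We do not treat the variant for Hecke orbits given in \cite{PT}.

We deduce Theorem \ref{main} from a statement about a single equation. Let $\Yb$ be the smooth compactification of $Y$. For $1\le i\le d$ let $p_i:C_i\to\Yb$ be a non-constant morphism from a smooth connected projective curve over $\C$, and put
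$$
p=p_1\times\dots\times p_d:\ Z=C_1\times\dots\times C_d\longrightarrow\Yb^d .
$$

\begin{definition*}
A point $z\in Z$ is \emph{special} if $p(z)$ is a special point of $Y^d$. A morphism $g:Z\to E$ is \emph{split} if $g(z)=g_1(z_1)+\dots+g_d(z_d)$ for some morphisms $g_i:C_i\to E$.
\end{definition*}

\begin{thm}\label{key}
Let $M$ be a finitely generated group of split morphisms $Z\to E$. There is a finite union of proper special subvarieties of $Y^d$ which contains $p(z)$ whenever $z$ is a special zero of a non-constant element of $M$.
\end{thm}

This statement can also be deduced from \cite{FZ}; what we offer is the proof. Like \cite{PT}, we follow the Pila-Zannier strategy \cite{PZ}: we bound the coefficients of a relation by a theorem of Masser and then count Galois conjugates. Like \cite{FZ}, we treat the coefficients as parameters. Siegel's theorem is used, so the result remains ineffective. The savings are the following.

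(a) A special graph is a product of curves and points, so Theorem \ref{key} gives Theorem \ref{main} by induction on dimension. Positive-dimensional graphs need not be classified in advance, and no notion of optimality is required. Endomorphisms of $E$ and constant coordinates are absorbed into $M$ and need no separate treatment.

(b) Differentiating the equation removes $E$ from the transcendence problem. What is left is a linear identity among differentials on the $C_i$, which we treat by classical function theory. This replaces the mixed Ax-Schanuel theorem of Gao \cite{Gao} used in \cite{PT}. The counting theorem is applied once instead of twice.

(c) The hypothesis on $z$ in Theorem \ref{key} survives every specialization of good reduction, and the conclusion concerns only the algebraic point $p(z)$. So the passage from $\Qa$ to $\C$ takes a paragraph. We never need a specialization that preserves linear independence.

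In \S2 we reduce Theorem \ref{main} to Theorem \ref{key}. The functional transcendence is in \S3 and the arithmetic in \S4. Theorem \ref{key} is proved over $\Qa$ in \S5 and over $\C$ in \S6. Definability always refers to $\R_{\rm an,exp}$, which is o-minimal and has analytic cell decomposition \cite{DM}.

\section{Special subvarieties and special graphs}

As in \cite{PT}, our Shimura curves are those parameterizing abelian surfaces. So let $\cB\subset M_2(\R)$ be an indefinite quaternion algebra over $\Q$, with maximal order $\cO$; in the modular case $\cO=M_2(\Z)$. Let $\cB^+$ be the group of elements of positive determinant, and let $\Gamma$ be the image in ${\rm PSL}_2(\R)$ of $\cO^1=\cO\cap{\rm SL}_2(\R)$. Then $Y$ is the quotient $u:\Hh\to Y$ by a group commensurable with $\Gamma$. We also write $u$ for the powers of this map.

A point $u(\tau)$ is \emph{special} if $\tau$ is fixed by a non-scalar element of $\cB^+$. Up to the order of the coordinates, a \emph{special subvariety} of $Y^n$ is a product of special points and of curves
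$$
\{(u(\alpha_1\tau),\dots,u(\alpha_l\tau)):\tau\in\Hh\},\qquad l\ge1,\quad \alpha_j\in\cB^+ .
$$
Special points are Zariski dense in a special subvariety, and an intersection of special subvarieties is a finite union of special subvarieties.

The map $V\to Y$ is finite and flat, hence so is $\pi_{Y^n}$. Thus every component of the pre-image of a special subvariety $S$ maps onto $S$, and \emph{the special graphs are exactly the components of pre-images of special subvarieties}. In particular a special graph is a product of points and curves, and its points lying over special points are Zariski dense in it.

\begin{prop}
Theorem \ref{key} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
We show by induction on $d=\dim W$ that a special graph $W$ contains only finitely many exemplary ones. Taking $W=V^n$ then gives the theorem. The case $d=0$ is trivial, so let $d\ge1$.

Let $C_1,\dots,C_d$ be the smooth projective models of the curve factors of $W$. Choose one $Y$-coordinate from each of these factors. This gives non-constant maps $p_i:C_i\to\Yb$, and a coordinate projection $q:Y^n\to Y^d$ which maps $S=\pi_{Y^n}(W)$ onto $Y^d$. The $E$-coordinates $x_1,\dots,x_n$ on $W$ define split morphisms $Z\to E$. Apply Theorem \ref{key} to
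$$
M=\End(E)x_1+\dots+\End(E)x_n ,
$$
and let $S^*\subsetneq Y^d$ be the resulting union. The pre-image in $V^n$ of $S\cap q^{-1}(S^*)$ is a finite union of special graphs $W_1,\dots,W_l$, each of dimension less than $d$.

Let $W'\subsetneq W$ be exemplary, so that $\pi_{E^n}(W)\not\subset B(W')$. The torsion coset $B(W')$ is a connected component of the common kernel of some linear forms $\sum m_jx_j$ with $m_j\in\End(E)$. Since $\pi_{E^n}(W)$ is connected and meets $B(W')$, one of these forms does not vanish identically on $W$. It vanishes on $W'$, so it is a non-constant element of $M$. Hence every point of $W'$ over a special point lies in $W_1\cup\dots\cup W_l$. These points are dense, so $W'$ lies in some $W_j$, and the induction hypothesis applies.
\end{proof}

It is enough to prove Theorem \ref{key} for $\Gamma\backslash\Hh$. Indeed, intersecting the two commensurable groups gives a common finite cover $Y'$ of $Y$ and $\Gamma\backslash\Hh$. Replace each $C_i$ by the normalization of a component of $C_i\times_{\Yb}\overline{Y'}$, and pull back $M$. Special points, and finite unions of proper special subvarieties, are preserved by images and pre-images under the covering maps.

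From now on $Y=\Gamma\backslash\Hh$. We give it its model over $\Q$ as the coarse moduli space of elliptic curves, or of abelian surfaces with an action of $\cO$. For $N\ge1$ put
$$
T_N=\{(u(\tau),u(\alpha\tau)):\tau\in\Hh,\ \alpha\in\cO,\ \det\alpha=N\}\subset Y^2 .
$$
This is a finite union of special curves. It is defined over $\Q$, being the locus of pairs related by an isogeny of degree $N$ (respectively an $\cO$-linear isogeny of degree $N^2$).

\section{Functional transcendence}

Let $\DD\subset\C$ be a disc with coordinate $t$. A holomorphic function on $\DD$ is \emph{algebraic} if it is algebraic over $\C(t)$.

\begin{prop}\label{ft}
Let $d\ge1$. For $1\le i\le d$ let $\omega_i\ne0$ be a holomorphic differential on $C_i$, let $\tau_i:\DD\to\Hh$ be a non-constant algebraic function, and let $z_i:\DD\to C_i$ be a holomorphic lift of $u\circ\tau_i$. Suppose that
\begin{equation}\label{rel}
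z_1^*\omega_1+\dots+z_d^*\omega_d=d\lambda
\end{equation}
for an algebraic function $\lambda$. Then $\tau_j=\alpha\tau_i$ for some $i\ne j$ and some $\alpha\in\cB^+$. In particular $d\ge2$.
\end{prop}

This is a special case of Ax-Lindemann with derivatives (see \cite{Pi2,CFN} and \cite[Theorem D]{BCFN}), and a reader who grants that may pass to \S4. We prove it directly. Let $A_{ij}\subset\PP^1\times\PP^1$ be the Zariski closure of the image of $(\tau_i,\tau_j)$, an irreducible curve. Each term of \eqref{rel} has a natural boundary which another term must cancel, and this forces some $A_{ij}$ to be real. A holomorphic family of real curves is constant, and this rigidity gives the result.

Some ingredients are borrowed. Continuation to the boundary of $\Hh$ occurs in Pila's proof of Ax-Lindemann \cite{Pi}. The Zariski closure of a solution of the Schwarzian equation is the basic object of \cite{CFN,BCFN}. The closing monodromy argument is the standard one for bi-algebraic varieties, as in Ullmo-Yafaev \cite{UY}.

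\begin{lemma}\label{real}
Under the hypotheses of Proposition \ref{ft}, some $A_{ij}$ with $i\ne j$ is defined over $\R$.
\end{lemma}

\begin{proof}
Suppose not. Then each such $A_{ij}$ has only finitely many real points, since these lie on the conjugate curve. Regard $\DD$ as an open subset of a compact connected Riemann surface $\Sigma$ on which $\lambda$ and the $\tau_i$ are meromorphic. Let $P\subset\Sigma$ be the countable set consisting of
\begin{itemize}
\item the finitely many points where two of the $\tau_i$ lie in $\PP^1(\R)$;
\item the poles of $\lambda$, and the poles and critical points of the $\tau_i$;
\item the points where some $\tau_i$ lies in $\Hh$ and $u(\tau_i)$ is a branch value of $p_i$.
\end{itemize}
Let $\Omega$ be the connected component of $\bigcap_i\tau_i^{-1}(\Hh)$ containing $\DD$. The set $P\cap\Omega$ is closed and discrete in $\Omega$. By analytic continuation, \eqref{rel} holds near each point of $\Omega\setminus P$ for suitable local lifts $z_i$.

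As $\Omega$ is not dense in $\Sigma$, its boundary disconnects $\Sigma$ and is therefore uncountable. Choose $t_0\in\partial\Omega\setminus P$. Exactly one $\tau_i(t_0)$ is real, say $\tau_1(t_0)$, and the others lie in $\Hh$. In the local coordinate $\tau_1$, a small disc about $t_0$ meets $\Omega$ in its upper half $\Omega_0$. The function $\lambda$, and all of the finitely many lifts of $u\circ\tau_i$ for $i\ge2$, are holomorphic on the whole closed disc. So by \eqref{rel} there is a constant $c$ such that, at every $t\in\Omega_0\setminus P$, some local lift $z_1$ satisfies
\begin{equation}\label{small}
\left|z_1^*\omega_1/d\tau_1\right|\,\im\tau_1\le c\,\im\tau_1 .
\end{equation}
The left side is the length of $\omega_1$ for the hyperbolic metric, and depends only on the point $z_1(t)\in C_1$.

Choose $y\in Y$ outside the countable set $u(\tau_1(P\cap\Omega))$, such that $y$ is not a branch value of $u$ or $p_1$ and $\omega_1$ has no zero above $y$. Since $\Gamma$ is a lattice, the orbit $u^{-1}(y)$ accumulates at every real point. So we may let $t\to t_0$ in $\Omega_0\setminus P$ with $u(\tau_1(t))=y$. The left side of \eqref{small} then takes finitely many values, all positive, while the right side tends to $0$. This is a contradiction.
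\end{proof}

\begin{lemma}\label{alg}
Under the same hypotheses, for some $i\ne j$ the image of $(u\circ\tau_i,u\circ\tau_j)$ lies in an algebraic curve in $Y^2$.
\end{lemma}

\begin{proof}
Let $\cS(f)=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. Two non-constant functions with the same Schwarzian differ by a M\"obius transformation. Let $J$ be the pull-back to $\Hh$ of a non-constant rational function on $Y$. Then $\cS(J)/J'^2$ is $\Gamma$-invariant and meromorphic at any cusp, so it equals $\rho\circ u$ for some $\rho\in\C(Y)$. For any non-constant holomorphic function $\sigma$ with values in $\Hh$, the chain rule gives
\begin{equation}\label{schw}
\cS(\sigma)=\cS(J\circ\sigma)-\rho(u\circ\sigma)\,\big((J\circ\sigma)'\big)^2 .
\end{equation}

Let $L$ be the field of meromorphic functions on $\DD$ generated over $\C$ by $t$, $\lambda$, the $\tau_i$, the fields $z_i^*\C(C_i)$, and the first two derivatives of the $J\circ\tau_i$. It is finitely generated, and by \eqref{schw} it is closed under $d/dt$. So $L$ is the function field of a smooth affine variety $Q$ on which $d/dt$ is a regular vector field and $t,\lambda,\tau_i,z_i$ are morphisms. After we pass to a smaller disc, evaluation of functions embeds $\DD$ in $Q$ as an integral curve of this vector field, and each $u\circ\tau_i$ is an immersion on $\DD$.

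Straighten the vector field near a point of this curve. Shrinking $\DD$, we obtain an open subset $\DD\times U$ of $Q$ with coordinates $(t,b)$, where $U$ is a ball (possibly a point), the vector field is $\partial/\partial t$, and our curve is $b=0$. The functions $\lambda,\tau_i$ are algebraic over $\C(t)$, so they do not depend on $b$. Shrinking again, we may write
$$
p_i(z_i(t,b))=u(\sigma_i(t,b)),\qquad\sigma_i(t,0)=\tau_i(t),
$$
with $\sigma_i$ holomorphic and $\partial\sigma_i/\partial t$ nowhere zero.

Equation \eqref{rel}, and equation \eqref{schw} for $\sigma=\tau_i$, are identities in $L$. They therefore hold on all of $\DD\times U$. There the right side of the second is $\cS(\sigma_i)$, by \eqref{schw} for $\sigma=\sigma_i(\cdot,b)$. So $\cS(\sigma_i)=\cS(\tau_i)$, and
$$
\sigma_i(t,b)=\gamma_i(b)\tau_i(t),\qquad\gamma_i(b)\in{\rm PSL}_2(\C).
$$
Here $\gamma_i$ is holomorphic, being determined by the $2$-jet of $\sigma_i$ at one value of $t$.

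Thus the functions $\sigma_i(\cdot,b)$ are algebraic, and Lemma \ref{real} applies to them. For every $b\in U$, one of the curves
$$
A_{ij}(b)=(\gamma_i(b),\gamma_j(b))A_{ij},\qquad i\ne j,
$$
is defined over $\R$. After shrinking $U$, the equation of each $A_{ij}(b)$ has one coefficient equal to $1$ and the others holomorphic in $b$. For each pair $(i,j)$ the set of $b$ at which all these coefficients are real is closed. These finitely many sets cover $U$, so one has an interior point. For that pair the coefficients are constant, by the open mapping theorem, and so $(\sigma_i,\sigma_j)$ maps all of $\DD\times U$ into $A_{ij}$. The morphism $(p_i\circ z_i,p_j\circ z_j):Q\to\Yb^2$ therefore has rank at most $1$ on an open set, and is not dominant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ft}]
Take $i,j$ and an irreducible curve $C\subset Y^2$ as in Lemma \ref{alg}. Remove from $C$ its singular points and the points at which a coordinate is a branch value of $u$. Over $C$ the map $\Hh^2\to Y^2$ is now a covering with group $\Gamma^2$, and $(\tau_i,\tau_j)$ gives a local section with values in $A_{ij}$. Its continuations along loops also take values in $A_{ij}$, so the monodromy group $\Theta\subset\Gamma^2$ stabilizes $A_{ij}$. Under a dominant map of smooth algebraic curves the image of the fundamental group has finite index. Hence both projections of $\Theta$ have finite index in $\Gamma$, and are Zariski dense in $G={\rm PSL}_2(\C)$.

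The stabilizer of $A_{ij}$ is thus a proper algebraic subgroup of $G^2$ mapping onto both factors. Since $G$ is simple and its algebraic automorphisms are inner, Goursat's lemma shows that the stabilizer is $\{(\gamma,\alpha\gamma\alpha^{-1}):\gamma\in G\}$ for some $\alpha\in G$. This group has two orbits on $\PP^1\times\PP^1$, the graph of $\alpha$ and its complement. So $A_{ij}$ is the graph, and $\tau_j=\alpha\tau_i$.

Finally, $\alpha$ conjugates a finite index subgroup of $\cO^1$ into $\cO^1$. Such a subgroup spans $\cB$ over $\Q$, so $\alpha$ normalizes $\cB$. By the Skolem-Noether theorem $\alpha$ is represented by an element of $\cB^\times$. Its determinant is positive, because it takes a point of $\Hh$ into $\Hh$.
\end{proof}

\section{Arithmetic estimates}

Polynomial bounds suffice throughout. In the modular case let $\cF\subset\Hh$ be the standard fundamental domain. Otherwise $Y$ is compact, and we let $\cF\subset\Hh$ be a closed disc with $u(\cF)=Y$. In both cases $u|_\cF$ is definable (use the $q$-expansion in the first). Let $h$ be a logarithmic Weil height on $\Yb$ attached to an ample divisor, and let $H$ be the multiplicative height of a tuple of rational numbers.

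We choose coordinates on $\Hh$ in which special points are rational. The real matrices of trace zero which fix $\tau=x+iy$ are the non-zero multiples of
$$
\beta_\tau=\frac1y\begin{pmatrix}x&-|\tau|^2\\ 1&-x\end{pmatrix},\qquad\det\beta_\tau=1 .
$$
On the trace zero part of $\cB$ the quadratic form $\det$ has signature $(1,2)$. Take an orthogonal $\Q$-basis $e_0,e_1,e_2$ with $\det e_0>0$, and write $\beta_\tau=\sum b_le_l$. Then $b_0\ne0$, and $\kappa(\tau)=(b_1/b_0,b_2/b_0)$ defines a semi-algebraic embedding $\kappa:\Hh\to\R^2$ (the Klein model).

\begin{prop}\label{cm}
Let $s=u(\tau)$ be special, with $\tau\in\cF$, and let $D=[\Q(s):\Q]$. Then $\kappa(\tau)\in\Q^2$, and
$$
H(\kappa(\tau))\ll D^3,\qquad h(s)\ll D^{3/2},
$$
with implied constants independent of $s$ and $\tau$.
\end{prop}

\begin{proof}
The elements of $\cO$ having $v=(\tau,1)^{\rm t}$ as an eigenvector form a ring. The eigenvalue identifies it with an order $R$ in an imaginary quadratic field $K\subset\C$, of discriminant $\Delta$ and conductor $f$. By the theory of complex multiplication, $K(s)$ is the ring class field of $R$ (for Shimura curves see \cite{Sh} and \cite[\S5]{GR}). Siegel's bound $\#{\rm Pic}(R)\gg|\Delta|^{1/3}$ gives $|\Delta|\ll D^3$.

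The element $\sqrt\Delta$ of $R$ is the matrix $\pm|\Delta|^{1/2}\beta_\tau\in\cO$, so $\kappa(\tau)$ is rational. In the compact case $\beta_\tau$ is bounded. In the modular case $|\Delta|^{1/2}/y$ is a positive integer, so $y\le|\Delta|^{1/2}$ and the entries of $\beta_\tau$ are $O(|\Delta|^{1/2})$. Either way $H(\kappa(\tau))\ll|\Delta|$.

It remains to show that $h(s)\ll|\Delta|^{1/2}$. In the modular case this holds because $j(\tau)$ is an algebraic integer, its conjugates have the same discriminant, and $\log^+|j|\ll y$ on $\cF$.

In the compact case $s$ corresponds to the abelian surface $A=\C^2/\cO v$. The lattice $\cO v$ is stable under $R$, so it has index at most $f^4\le\Delta^2$ in the $\cO_K$-module which it generates. That module is a direct sum of two modules of rank one. So $A$ has an isogeny of degree at most $\Delta^2$ to a product of two elliptic curves with CM by $\cO_K$. We use three standard properties of the stable Faltings height $h_F$ (see \cite{Fa,Pa}). It is additive in products. It changes by at most $\frac12\log N$ under an isogeny of degree $N$. For principally polarized abelian varieties of fixed dimension, $h_F$ and an ample Weil height of the moduli point are each bounded above by a linear function of the other. With the modular case, these give $h(s)\ll\max(1,h_F(A))\ll|\Delta|^{1/2}$.
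\end{proof}

The other estimate we need is due to Masser. It is \cite[Theorem E]{Ma1}, combined with the polynomial bounds for torsion and for the least non-zero height recalled there (see also \cite{Ma2}).

\begin{thm}\label{masser}
Let $E$ be defined over a number field $k$, and let $r\ge1$. There is a constant $c=c(E,k,r)$ with the following property. Let $D,q\ge2$, and let $x_1,\dots,x_r\in E$ have N\'eron-Tate height at most $q$ and be defined over an extension of $k$ of degree at most $D$. Then the group $\{m\in\Z^r:\sum m_ax_a=0\}$ is generated by vectors with $\max|m_a|\le(Dq)^c$.\qed
\end{thm}

\section{Proof of Theorem \ref{key} over $\Qa$}

We use the counting theorem in the final form given by Pila and Wilkie \cite[Theorem 1.10]{PW}.

\begin{thm}\label{pw}
Let $X\subset\R^r\times\R^l$ be definable, with fibres $X_m$ for $m\in\R^r$, and let $\epsilon>0$. There are a definable set $X'\subset X$ and a constant $c'$ such that, for every $m$,

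{\rm (i)} each point of $X'_m$ lies in a connected semi-algebraic subset of $X_m$ of positive dimension;

{\rm (ii)} for $T\ge1$, the set $X_m\setminus X'_m$ has at most $c'T^\epsilon$ rational points of height at most $T$.\qed
\end{thm}

Let $f_1,\dots,f_r$ generate $M$, and write $f_a(z)=\sum_if_{ai}(z_i)$. In this section $E$ and all the $C_i,p_i,f_{ai}$ are defined over a number field $k$. Constants may depend on these data.

Write $E=\C/\Lambda$, let $\omega$ be the differential on $E$ induced by the coordinate of $\C$, and let $\ell:E\to\C$ be the logarithm with values in a fixed half-open period parallelogram. For $m\in\R^r$ put
$$
\omega_i(m)=\sum_am_af_{ai}^*\omega .
$$
If $m\in\Z^r$, then $\omega_i(m)\ne0$ exactly when $\sum m_af_a$ depends on $z_i$.

Let $X$ be the definable set of $(m,\tau,\lambda)\in\R^r\times\cF^d\times\C$ such that every $\omega_i(m)$ is non-zero and
\begin{equation}\label{X}
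\lambda=\sum_am_a\,\ell(f_a(z))\quad\text{for some }z\in Z\text{ with }p(z)=u(\tau).
\end{equation}
We regard $X_m$ as a subset of $\R^{2d+2}$ by means of $\kappa$ and a basis of $\Lambda$.

\begin{lemma}\label{fin}
Let $X'\subset X$ be a definable set satisfying Theorem \ref{pw}{\rm (i)}. There is $N_0$ such that every $(m,\tau,\lambda)\in X'$ has $(u(\tau_i),u(\tau_j))\in T_N$ for some $i\ne j$ and some $N\le N_0$.
\end{lemma}

\begin{proof}
A point of $X'_m$ is the initial point of an injective continuous semi-algebraic path $(\tau(t),\lambda(t))$, $0\le t<\delta$, in $X_m$. Choose $z(t)$ as in \eqref{X}, definably in $t$. After decreasing $\delta$, the functions $\tau,\lambda,z$ and $\ell(f_a(z))$ are all analytic on $(0,\delta)$. Differentiating \eqref{X} gives
$$
\sum_iz_i^*\omega_i(m)=d\lambda .
$$
In $X_m$ each value of $\tau$ allows only finitely many values of $\lambda$, so some $\tau_i(t)$ is non-constant. If $\tau_i$ is constant then so is $z_i$, and we drop that term. Extend the remaining functions to a complex disc about a point of $(0,\delta)$. Proposition \ref{ft} gives $\tau_j=\alpha\tau_i$ there, for some $i\ne j$ and $\alpha\in\cB^+$. This holds on $(0,\delta)$ by analyticity, and at $t=0$ by continuity.

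So the projection of $X'$ to $\cF^d$ is covered by the countably many closed sets $\{\tau_j=\alpha\tau_i\}$. As in \cite{Pi}, definability now turns countable into finite. The projection is a finite union of connected real analytic cells. By Baire's theorem one of the equations holds on an open part of a given cell, and hence on the whole cell. Finally, scale each of the finitely many $\alpha$ so obtained to lie in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} over $\Qa$]
We use induction on $d$. The elements of $M$ which do not depend on $z_i$ form a finitely generated group $M_i$. If $d=1$ it consists of constants. If $d>1$, the induction hypothesis deals with the special zeros of its non-constant elements. So we need only consider special points $z$ at which some non-constant element of $M$ vanishes, and such that every non-constant element vanishing at $z$ depends on all $d$ variables.

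Let $z$ be such a point, and put $D=[k(z):k]$. The coordinates of $p(z)$ have degree $O(D)$ over $\Q$, so their heights are $O(D^{3/2})$ by Proposition \ref{cm}. Since the $p_i$ are finite, the N\'eron-Tate heights of the $f_a(z)$ are also $O(D^{3/2})$. By Theorem \ref{masser}, the relations among the $f_a(z)$ are generated by vectors of size $O(D^c)$, where $c\ge3$ is independent of $z$. Not all of these generators can give constant morphisms. So there is $m\in\Z^r$, of size $O(D^c)$, such that $g=\sum m_af_a$ is non-constant and $g(z)=0$. By the choice of $z$, every $\omega_i(m)$ is non-zero.

All $D$ conjugates $z'$ of $z$ over $k$ are special zeros of $g$. For each of them choose $\tau\in\cF^d$ with $u(\tau)=p(z')$, and put $\lambda=\sum m_a\ell(f_a(z'))$. Then $\lambda\in\Lambda$, with coordinates $O(D^c)$. By Proposition \ref{cm} we obtain at least $D/\deg p$ distinct rational points of $X_m$, of height $O(D^c)$.

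Apply Theorem \ref{pw} with $\epsilon=1/(2c)$, and then Lemma \ref{fin}; neither $X'$ nor $N_0$ depends on $z$. Only $O(D^{1/2})$ of our points lie outside $X'_m$. So if $D$ exceeds a constant, some conjugate of $p(z)$ lies in
$$
\bigcup_{i\ne j}\ \bigcup_{N\le N_0}\{s\in Y^d:(s_i,s_j)\in T_N\}.
$$
This is a finite union of proper special subvarieties. It is defined over $\Q$, so it contains $p(z)$ itself. For bounded $D$, Proposition \ref{cm} leaves only finitely many possibilities for the special point $p(z)$, and we add these to the union.
\end{proof}

\section{From $\Qa$ to $\C$}

\begin{proof}[Proof of Theorem \ref{key} in general]
Choose a finitely generated $\Qa$-algebra $R\subset\C$ over which $E$ extends to an elliptic curve, the $C_i$ to smooth projective curves with geometrically connected fibres, and the $p_i$ and $f_{ai}$ to morphisms. Take any $\Qa$-algebra homomorphism $R\to\Qa$, and extend it to a place of $\C$ with values in $\Qa$. By properness all complex points of $Z$, $E$ and $\Yb$ have reductions at this place. We denote reduction by a tilde.

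The degree of a morphism of smooth projective curves is constant in a family. So the $\tilde p_i$ are non-constant, and $\tilde g$ is non-constant whenever $g\in M$ is. Let $z$ be a special zero of such a $g$. Then $\tilde g(\tilde z)=0$. Moreover $\tilde p(\tilde z)=p(z)$, because $p(z)$ is algebraic and the place is the identity on $\Qa$. Hence $p(z)$ lies in the finite union which \S5 provides for the group generated by $\tilde f_1,\dots,\tilde f_r$.
\end{proof}

This completes the proof of Theorem \ref{key}, and with it that of Theorem \ref{main}.

\end{document}
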